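# Degrees-of-Freedom Region of the $K$-User MISO-OFDMA Broadcast Channel with Imperfect CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Degrees-of-Freedom (DoF) region of the Multiple-Input-Single-Output (MISO) Broadcast Channel (BC) with $K$ users, at least $K$ transmit antennas and $L$ subbands. The quality of the Channel State Information at the Transmitter (CSIT) may vary arbitrarily across users and subbands. For every $K$ and $L$, the region is given by finitely many explicit linear constraints on an almost entropic function of $2^K-1$ variables. For three users it reduces to a linear program. For every $K$, we obtain the sum DoF in closed form when each CSIT is either perfect or absent, and when the pattern is symmetric. The decomposition of imperfect CSIT into perfect and absent CSIT, which is exact for two users, fails for three. Finally, we prove that membership in the region is undecidable when $K$ is part of the input. Hence no computable linear program describes it for all $K$.

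## I. Introduction

In a multicarrier downlink, the accuracy of CSIT differs from one user and subband to another. Coding across subbands can turn these differences into a DoF gain. For two users, Tandon et al. [2] showed this when the CSIT alternates between perfect ($P$) and absent ($N$), and Chen and Elia [3] extended it to imperfect CSIT.

Hao, Rassouli and Clerckx [1] considered two users, $L$ subbands and arbitrary qualities. Their main theorem states that the region is given by $d_1,d_2\le1$ and $d_1+d_2\le1+\min(a_e,b_e)$, where $a_e,b_e$ are the average qualities. They interpreted it as a weighted sum of regions with $P$ and $N$ states. Davoodi and Jafar [4] pointed out a flaw in the converse of [1] and introduced aligned image sets. Joudeh and Clerckx [6] later used that method to prove the converse.

Less is known for $K\ge3$. Piovano and Clerckx [5] found the region for one subband. Joudeh and Clerckx [6] found it for totally ordered patterns, in which the users are ranked in the same way in every subband. For other patterns, Rassouli, Hao and Clerckx [7] showed that the average qualities do not determine the region. For the three-user pattern $(PNN,NPN,NNP)$ they bounded the sum DoF by $8/5$, whereas the scheme of [2] achieves $3/2$. The general problem is left open in [6].

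Our contributions are as follows.

1. We characterize the DoF region for all $K$, all $L$ and all CSIT patterns.
2. For $K=3$, we reduce the characterization to a linear program with seven independent streams.
3. For all $K$, we give the sum DoF of every $P/N$ pattern and every symmetric pattern. In particular, the value for $(PNN,NPN,NNP)$ is $3/2$.
4. We show that the channel decomposition of [1] always gives an outer bound, which can be strict when $K=3$.
5. We show that the general region encodes the almost entropic cone, so that its membership problem is undecidable.

The main new step is in the converse. From an arbitrary code we extract, for each user and slot, a power threshold. The user in effect decodes everything above its threshold and treats the rest as noise. The collision estimate behind this step is of the kind used in [4], [8] and in the theory of random projections [13], [14]. Its counterpart for linear codes is the rank formula for generic vectors [15]. The achievable scheme combines Marton's binning [16] with superposition coding of correlated sources, in the spirit of [17].

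Section II gives the model and the results. Section III proves the converse. Section IV evaluates the region and examines the weighted-sum interpretation. Section V proves achievability, Section VI proves undecidability, and Section VII concludes.

We write $[K]=\{1,\dots,K\}$, $x^+=\max(x,0)$ and $d(S)=\sum_{k\in S}d_k$. Logarithms are in base 2. Entropy and differential entropy are $H$ and $h$. The letter $C$ denotes constants that do not depend on the power, the block length or the code.

## II. System Model and Main Results

### A. Frequency domain $K$-user MISO BC

A transmitter with $M\ge K$ antennas serves $K\ge2$ single-antenna users. A code uses each of the $L$ subbands $n$ times, so there are $N=nL$ slots. In slot $t$, user $k$ receives
$$y_k(t)=\mathbf h_k(t)^H\mathbf x(t)+\epsilon_k(t).$$
The noises are independent $\mathcal{CN}(0,1)$ variables, and $\sum_t\mathbb E\|\mathbf x(t)\|^2\le NP$ with $P\ge2$.

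### B. CSI Feedback Model

The CSIT quality of user $k$ in subband $j$ is $a_{kj}\in[0,1]$. We write $a_k(t)$ for its quality in slot $t$. The channel is
$$\mathbf h_k(t)=\hat{\mathbf h}_k(t)+P^{-a_k(t)/2}\,\tilde{\mathbf h}_k(t).$$
The transmitter knows the collection $\hat{\mathcal H}$ of all estimates. The receivers also know the collection $\tilde{\mathcal H}$ of all errors. Errors are independent of estimates. Different slots are independent, and their laws depend only on the subband. For a constant $C_0$, we assume the following.

* **(A1)** The $K$ singular values of the matrix $\hat{\mathbf H}(t)$ with rows $\hat{\mathbf h}_k(t)^H$ lie in $[1/C_0,C_0]$.
* **(A2)** For every unit vector $\mathbf v$, the variable $\zeta=\tilde{\mathbf h}_k(t)^H\mathbf v$ has density at most $C_0(1+|z|)^{-5}$ at $z\in\mathbb C$.

These are non-degeneracy conditions of the type used in [4], [6]. Condition (A2) holds for Gaussian errors and for bounded errors with a bounded density. Remark 3 relaxes (A1) to include Rayleigh fading.

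By (A2), $\mathbb E\|\tilde{\mathbf h}_k(t)\|^2\le C$. Also, for $\sigma\in\mathbb C$ and $r>0$, the density of $\sigma+r\zeta$ at $w$ is at most
$$C_0\,(r+|w-\sigma|)^{-2}.\tag{1}$$

### C. DoF Definition

The messages $W_1,\dots,W_K$ are independent and uniform, with rates $R_k$ in bits per slot. The codeword is a function of the messages and $\hat{\mathcal H}$. Rates are achievable if the average error probability can be made to vanish as $n\to\infty$. The DoF region $\mathcal D$ is the closure of the set of limits of $(R_k(P)/\log P)_k$, as $P\to\infty$, over achievable rates. The sum DoF is $d_\Sigma=\max_{\mathbf d\in\mathcal D}d([K])$.

### D. Problem Model

**Definition 1.** A *mode* of a subband with qualities $(a_1,\dots,a_K)$ is a vector $\tau\in\{a_1,\dots,a_K,1\}^K$ with $\tau_k\ge a_k$ for all $k$. A *schedule* $p$ consists of a probability distribution $p_j$ on the modes of each subband $j$. We write $\mathbb E_p$ for the average over a uniform subband $j$ and a mode drawn from $p_j$.

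In mode $\tau$, user $k$ will treat other users' signals of power at most $P^{\tau_k}$ as noise. After zero-forcing, its noise floor is $P^{\tau_k-a_k}$.

Let $\mathcal A$ be the family of nonempty subsets of $[K]$. Put $\mathcal A_k=\{A\in\mathcal A:k\in A\}$ and $\mathcal A_S=\bigcup_{k\in S}\mathcal A_k$. An *up-set* $\mathcal U\subseteq\mathcal A_k$ is a possibly empty family closed under taking supersets. It is *proper* if $\{k\}\notin\mathcal U$. With the conventions $\min\emptyset=1$ and $\max\emptyset=0$, define
$$\theta_k(\tau,\mathcal U)=\min_{A\in\mathcal U}\ \max_{i\in A\setminus\{k\}}\tau_i,\qquad c_k(\tau,\mathcal U)=\big(a_k-\tau_k+\theta_k(\tau,\mathcal U)\big)^+.$$
For $0<u\le1$, let $A(k,u)=\{k\}\cup\{i:\tau_i<u\}$. Then
$$A(k,u)\in\mathcal U\iff u>\theta_k(\tau,\mathcal U).\tag{2}$$
Thus $c_k(\tau,\mathcal U)$ is the length of the set of levels $u\in(\tau_k-a_k,1]$ with $A(k,u)\notin\mathcal U$.

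**Definition 2.** A function $f$ on the subsets of a finite ground set is *almost entropic* if it is a limit of joint entropy functions of finite-valued random variables indexed by that set. We write $f(\mathcal X|\mathcal Y)=f(\mathcal X\cup\mathcal Y)-f(\mathcal Y)$.

Almost entropic functions are monotone and submodular, and they form a closed convex cone [9].

### E. Main Results

**Theorem 1.** For every $K$, $L$ and CSIT pattern, a vector $\mathbf d\ge0$ belongs to $\mathcal D$ if and only if there are a schedule $p$ and an almost entropic function $f$ with ground set $\mathcal A$ such that
$$f(\mathcal A_k|\mathcal U)\le\mathbb E_p\,c_k(\tau,\mathcal U)\quad\text{for all }k\text{ and all up-sets }\mathcal U\subseteq\mathcal A_k,\tag{3}$$
$$d(S)\le f(\mathcal A_S)\quad\text{for all }S\subseteq[K].\tag{4}$$

The element $A\in\mathcal A$ represents a stream decoded by all users in $A$. Streams may be correlated. Independent streams with DoF $r_A\ge0$ correspond to $f(\mathcal X)=\sum_{A\in\mathcal X}r_A$, which is rate-splitting with one stream per subset of users, as in [18].

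**Theorem 2.** For $K=3$, independent streams are optimal. That is, $\mathbf d\ge0$ belongs to $\mathcal D$ if and only if there are a schedule $p$ and seven numbers $r_A\ge0$ such that $d(S)\le\sum_{A\cap S\ne\emptyset}r_A$ for all $S$ and, whenever $\{k,i,l\}=\{1,2,3\}$,
$$\begin{aligned}
r_k&\le\mathbb E_p\,(a_k-\tau_k+\min(\tau_i,\tau_l))^+,\\
r_k+r_{ki}&\le\mathbb E_p\,(a_k-\tau_k+\tau_l)^+,\\
r_k+r_{ki}+r_{kl}&\le\mathbb E_p\,(a_k-\tau_k+\max(\tau_i,\tau_l))^+,\\
r_k+r_{ki}+r_{kl}+r_{123}&\le\mathbb E_p\,(a_k-\tau_k+1).
\end{aligned}$$
This is a linear program with at most 24 modes per subband.

**Theorem 3.** Let $K$ be arbitrary.

(a) Suppose all qualities are 0 or 1. Let $\lambda_S$ be the fraction of subbands in which $S$ is the set of users of quality 1. Label the users so that $\lambda_{\{1\}}=\max_k\lambda_{\{k\}}$. Then
$$d_\Sigma=\lambda_\emptyset+\sum_S|S|\lambda_S+\min_{0\le q\le1/2}\Big[q\lambda_{\{1\}}+\sum_{S\neq\emptyset,\ 1\notin S}(1-q|S|)^+\lambda_S\Big].\tag{5}$$

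(b) Suppose the multiset of the $L$ quality vectors is invariant under all permutations of the users. Then
$$d_\Sigma=\frac1L\sum_{j=1}^L\max_\tau\ \sum_{k=1}^K\int_{\tau_k-a_{kj}}^1\frac{du}{|A(k,u)|},\tag{6}$$
where the maximum is over the modes of subband $j$.

The channel decomposition of [1] extends naturally to $K$ users. Suppose all qualities are multiples of $1/\ell$. Replace subband $j$ by $\ell$ subbands indexed by $u\in\{1/\ell,\dots,1\}$. In subband $u$, give user $k$ quality 1 if $a_{kj}\ge u$ and quality 0 otherwise. Call the resulting region $\mathcal D_{PN}$. For two users, $\mathcal D=\mathcal D_{PN}$ by [1], [6].

**Corollary 1.** We always have $\mathcal D\subseteq\mathcal D_{PN}$. For $K=L=3$ with the three arrangements of $(1,\frac12,\frac12)$, the sum DoF is $13/6$ in $\mathcal D$ and $9/4$ in $\mathcal D_{PN}$.

**Theorem 4.** No algorithm decides, given $K$, $L$, a pattern with qualities in $\{0,1\}$ and a rational vector $\mathbf d$, whether $\mathbf d\in\mathcal D$.

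## III. Converse of Theorem 1

The proof has three ingredients:

* a quantization profile for each user, chosen according to the realized messages;
* lower and upper bounds on the received entropy, which together show that this profile carries the user's message;
* a grouping of the quantized signals by the users who know them.

### A. Quantization profiles

Fix a code. Until Lemma 3, everything is conditioned on a value of $\hat{\mathcal H}$. Put
$$m=\lceil\tfrac12\log P\rceil,\qquad e_{kt}=\lfloor m\,a_k(t)\rfloor .$$
Then $P^{a_k(t)/2}$ is within a factor 2 of $2^{e_{kt}}$. Let
$$s_k(t)=\hat{\mathbf h}_k(t)^H\mathbf x(t),\qquad \bar{\mathbf x}(t)=(\mathbf x(t),s_1(t),\dots,s_K(t)).$$
By (A1), the linear map $\mathbf x\mapsto\bar{\mathbf x}$ has norm at most $C$.

For an integer $0\le u<m$, let $Q_u(\mathbf v)=\lfloor2^{-u}\mathbf v\rfloor$, applied to each real and imaginary part. For $u\ge m$, let $Q_u=0$. Then $Q_u$ determines $Q_{u'}$ whenever $u'\ge u$. Define
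$$\xi_{kt}(u)=\big(Q_u(s_k(t)),\ Q_{u+e_{kt}}(\bar{\mathbf x}(t))\big).$$
A *profile* is a vector $b\in\{0,\dots,m\}^N$. Write $|b|=\sum_tb_t$ and $\xi_k(b)=(\xi_{kt}(b_t))_t$.

Let $\mu_{k,b}$ be the conditional probability of the realized value of $\xi_k(b)$, given the realized value of $W_k$. Put
$$\Phi_k=\max_b4^{-|b|}\mu_{k,b},$$
and let $B_k=(B_{kt})_t$ be the lexicographically first maximizer. All of these are functions of the messages. Finally, set
$$\Theta=(B_1,\dots,B_K),\qquad V_k=\xi_k(B_k),\qquad Y_k=(y_k(t))_t.$$
Note that $H(\Theta)\le KN\log(m+1)$.

### B. Bounds on the received entropy

**Lemma 1.** We have
$$h(Y_k|W_k,\tilde{\mathcal H})\ge H(V_k|W_k,\Theta)+2\mathbb E|B_k|-N\log(C(m+1)).$$

*Proof.* Let $X'$ be a conditionally independent copy of the codeword $X$ given $W_k$, and put $\Delta_t=\mathbf x(t)-\mathbf x'(t)$. The conditional density of $Y_k$, evaluated at $Y_k$, is
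$$\mathbb E_{X'}\prod_t\pi^{-1}\exp\big(-|\mathbf h_k(t)^H\Delta_t+\epsilon_k(t)|^2\big).$$
Apply Jensen's inequality to the noise and the channel errors, which are independent across slots. Since $\mathbb E\,\pi^{-1}e^{-|w+\epsilon|^2}\le e^{-|w|^2/2}$, we obtain
$$h(Y_k|W_k,\tilde{\mathcal H})\ge-\mathbb E\log\mathbb E_{X'}\prod_t\psi_t,\qquad \psi_t=\mathbb E_{\tilde{\mathcal H}}\,e^{-|\mathbf h_k(t)^H\Delta_t|^2/2}.\tag{7}$$

Use (1) with $\sigma=\hat{\mathbf h}_k(t)^H\Delta_t$ and $r=P^{-a_k(t)/2}\|\Delta_t\|$. It gives $\psi_t\le2\pi C_0/r^2$. Splitting the integral at $|w|=|\sigma|/2$ also gives $\psi_t\le8\pi C_0/|\sigma|^2+e^{-|\sigma|^2/8}$. Together with $\psi_t\le1$, these bounds yield
$$\psi_t\le C\Lambda_t^{-2},\qquad\Lambda_t=\max\big(1,\ |s_k(t)-s'_k(t)|,\ 2^{-e_{kt}}\|\bar{\mathbf x}(t)-\bar{\mathbf x}'(t)\|\big).$$

Take $b_t=\min(m,\lceil\log\Lambda_t\rceil)$. Then $\psi_t\le C4^{-b_t}$. Moreover, the values of $\xi_k(b)$ at $X$ and $X'$ are *neighbors*, meaning that they differ by at most 1 in each integer coordinate.

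For each fixed profile $b$, let $\mu^*_{k,b}$ be the probability over $X'$ that these two values are neighbors. Summing over profiles gives
$$\mathbb E_{X'}\prod_t\psi_t\le C^N\sum_b4^{-|b|}\mu^*_{k,b}\le C^N\Phi_k\sum_b\frac{\mu^*_{k,b}}{\mu_{k,b}}.$$
Given $W_k$, the expectation of $\mu^*_{k,b}/\mu_{k,b}$ is the sum, over the possible values of $\xi_k(b)$, of the probabilities of their neighborhoods. Each value lies in at most $3^{2(M+K+1)N}$ neighborhoods, so this expectation is at most $C^N$. There are $(m+1)^N$ profiles. Hence (7) and Jensen's inequality give
$$h(Y_k|W_k,\tilde{\mathcal H})\ge-\mathbb E\log\Phi_k-N\log(C(m+1)).$$

Now $-\log\Phi_k=2|B_k|-\log\mu_{k,B_k}$. For fixed $(W_k,\Theta)$, the number $\mu_{k,B_k}$ is a fixed probability mass function evaluated at $V_k$. Nonnegativity of relative entropy therefore gives $-\mathbb E\log\mu_{k,B_k}\ge H(V_k|W_k,\Theta)$. ∎

**Lemma 2.** Let $\kappa=1+(NP)^{-1}\sum_t\mathbb E\|\mathbf x(t)\|^2$. For every profile $B'$ that is a function of $\Theta$,
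$$h(Y_k|\tilde{\mathcal H})\le H(\Theta,\xi_k(B'))+2\mathbb E|B'|+N\log(C\kappa).$$

*Proof.* For every $u\ge0$ we have $\|\mathbf v-2^uQ_u(\mathbf v)\|\le C2^u(1+\|\mathbf v\|/\sqrt P)$. For $u\ge m$ this holds because $2^u\ge\sqrt P$.

In slot $t$, write $b=B'_t$ and $e=e_{kt}$, and put
$$w_t=2^{-b}\Big(y_k(t)-2^bQ_b(s_k(t))-P^{-a_k(t)/2}\,\tilde{\mathbf h}_k(t)^H\,2^{b+e}Q_{b+e}(\mathbf x(t))\Big).$$
Then
$$|w_t|\le C(1+\|\tilde{\mathbf h}_k(t)\|)(1+\|\mathbf x(t)\|/\sqrt P)+|\epsilon_k(t)|,$$
so $\sum_t\mathbb E|w_t|^2\le CN\kappa$.

Given $(\Theta,\xi_k(B'),\tilde{\mathcal H})$, the output $y_k(t)$ is a known translate of $2^{B'_t}w_t$. The Gaussian maximum entropy bound gives
$$h(Y_k|\Theta,\xi_k(B'),\tilde{\mathcal H})\le2\mathbb E|B'|+N\log(C\kappa).$$
Removing the conditioning on $(\Theta,\xi_k(B'))$ adds at most its entropy. ∎

From now on we also average over $\hat{\mathcal H}$. Write $\Omega=(\Theta,\hat{\mathcal H})$. For achievable rates, Fano's inequality lets us choose the code so that $H(W_k|Y_k,\hat{\mathcal H},\tilde{\mathcal H})\le N$ for all $k$.

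**Lemma 3.** There is $\delta=O(\log\log P)$ such that, for every profile $B'\ge B_k$ that is a function of $\Omega$,
$$H(W_k,V_k\,|\,\xi_k(B'),\Omega)\le2\mathbb E(|B'|-|B_k|)+N\delta.\tag{8}$$

*Proof.* For each value of $\hat{\mathcal H}$,
$$H(W_k)+h(Y_k|W_k,\tilde{\mathcal H})=h(Y_k|\tilde{\mathcal H})+H(W_k|Y_k,\tilde{\mathcal H}).$$
Apply Lemma 1 on the left and Lemma 2 on the right, and average over $\hat{\mathcal H}$. The power constraint gives $\mathbb E\log\kappa\le1$. Using the bound on $H(\Theta)$, we get
$$H(W_k,V_k|\Omega)+2\mathbb E|B_k|\le H(\xi_k(B')|\Omega)+2\mathbb E|B'|+N\delta.$$
Since $B'\ge B_k$, the pair $(V_k,\Omega)$ determines $\xi_k(B')$. This gives (8). ∎

### C. Construction of $f$ and $p$

Put $T_{it}=B_{it}+e_{it}$. For $B_{kt}\le u\le m$, give the signal $\xi_{kt}(u)$ the label $\{k\}\cup\{i:T_{it}\le u\}$. Let $Z_A$ be the list of all signals with label $A$.

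Given $\Omega$, each such signal is a function of $V_i$ for every $i$ in its label. For $i=k$, this holds because $u\ge B_{kt}$. For $i\ne k$, the list $V_i$ contains $Q_{T_{it}}(\bar{\mathbf x}(t))$, which determines $Q_u(\bar{\mathbf x}(t))$ and hence $\xi_{kt}(u)$. Conversely, every entry of $V_k$ has a label containing $k$. So, given $\Omega$, the variables $V_k$ and $(Z_A)_{A\in\mathcal A_k}$ determine each other.

Define
$$f(\mathcal X)=\frac{H((Z_A)_{A\in\mathcal X}\,|\,\Omega)}{2mN}.$$
This is a scaled average of entropy functions, so it is almost entropic.

Taking $B'=B_k$ in (8) gives $H(W_k|V_k,\Omega)\le N\delta$. Hence
$$\sum_{k\in S}R_k\le2m\,f(\mathcal A_S)+K\log(m+1)+K\delta.\tag{9}$$

For an up-set $\mathcal U\subseteq\mathcal A_k$, let $B'_t$ be the least $u\in\{B_{kt},\dots,m\}$ for which the label of $\xi_{kt}(u)$ is in $\mathcal U$. If there is none, let $B'_t=m$. Since $\xi_{kt}(m)=0$, the list $\xi_k(B')$ is a function of $\Omega$ and $(Z_A)_{A\in\mathcal U}$.

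Put $\tau_i(t)=\min(1,a_i(t)+B_{it}/m)$. Then $\tau_i(t)\ge\min(1,T_{it}/m)$ and $B_{kt}/m\ge\tau_k(t)-a_k(t)$. Consequently $(B'_t-B_{kt})/m\le c_k(\tau(t),\mathcal U)$, and (8) gives
$$f(\mathcal A_k|\mathcal U)\le\frac1N\sum_t\mathbb E\,c_k(\tau(t),\mathcal U)+\frac{\delta}{2m}.\tag{10}$$

The vector $\tau(t)$ need not be a mode, so we round it to the grid $\{0,a_1(t),\dots,a_K(t),1\}$. Draw a single $\omega$ uniformly from $(0,1)$. For $x$ between consecutive grid points $g<g'$, let $\phi(x)=g'$ if $\omega<(x-g)/(g'-g)$, and $\phi(x)=g$ otherwise. The map $\phi$ is nondecreasing, fixes the grid, and satisfies $\mathbb E\phi(x)=x$.

Applied coordinatewise, it makes $\phi(\tau)$ a mode with $\theta_k(\phi(\tau),\mathcal U)=\phi(\theta_k(\tau,\mathcal U))$. By convexity of $x^+$,
$$\mathbb E_\omega\,c_k(\phi(\tau),\mathcal U)\ge c_k(\tau,\mathcal U)\quad\text{for all }k\text{ and }\mathcal U.$$
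Let $p_j$ be the law of the rounded vector in a uniformly chosen slot of subband $j$. Then (10) gives (3) up to an error $\delta/(2m)$.

This error vanishes as $P\to\infty$. The case $\mathcal U=\emptyset$ shows that $f$ stays bounded. A limit point of $(p,f)$ therefore satisfies (3), and it satisfies (4) by (9). The set defined by (3) and (4) is compact, so it contains $\mathcal D$. ∎

## IV. Evaluation of the Region and the Weighted-Sum Interpretation

This section derives Theorems 2 and 3 and Corollary 1 from Theorem 1. The achievability proof in Section V does not use it.

### A. Three users: proof of Theorem 2

The stated inequalities are (3) and (4) for independent streams, so they are sufficient. For necessity, let $(p,f)$ satisfy (3) and (4). Put $\mathcal G=\{12,13,23,123\}$ and
$$r_k=f(\mathcal A_k|\mathcal A_k\cap\mathcal G),\qquad r_{ki}=f(\mathcal G|\mathcal G\setminus\{ki\}),\qquad r_{123}=f(\mathcal G)-r_{12}-r_{13}-r_{23}.$$
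Write $r(\mathcal X)=\sum_{A\in\mathcal X}r_A$. By submodularity, $r(\mathcal F)\le f(\mathcal F|\mathcal G\setminus\mathcal F)$ for every family $\mathcal F$ of pairs. In particular, $r_{123}\ge0$.

If $\mathcal U\subseteq\mathcal A_k$ is nonempty and proper, then $\mathcal F=(\mathcal A_k\cap\mathcal G)\setminus\mathcal U$ consists of pairs. Hence
$$r(\mathcal A_k\setminus\mathcal U)\le r_k+f(\mathcal F|\mathcal U)=f(\mathcal A_k|\mathcal U).$$
Since $\mathcal A_k\cap\mathcal G=\mathcal G\setminus\{il\}$, we also have $r(\mathcal A_k)=r_k+f(\mathcal G)-r_{il}=f(\mathcal A_k)$. Finally, for $|S|\ge2$,
$$r(\mathcal A_S)=f(\mathcal G)+\sum_{k\in S}r_k\ge f(\mathcal A_S).$$
Thus $(p,r)$ satisfies (3) and (4). ∎

### B. Sum DoF: proof of Theorem 3

Fix a linear order $\prec$ on the users. In (3), let $\mathcal U$ consist of the sets that contain $k$ and some predecessor of $k$. Submodularity and (4) give, for every initial segment $S$,
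$$d(S)\le\sum_{k\in S}\mathbb E_p\Big(a_k-\tau_k+\min_{i\prec k}\tau_i\Big)^+.\tag{11}$$
The same schedule works for all orders, so (11) may be averaged over a random order.

*Part (a).* Say that a subband has *state* $S$ if $S$ is its set of users of quality 1. A mode is specified by its set of *listeners* $\mathcal L=\{i:\tau_i=0\}\subseteq[K]\setminus S$, and
$$c_k(\tau,\mathcal U)=\mathbf 1\{k\in S\cup\mathcal L\ \text{ and }\ \{k\}\cup\mathcal L\notin\mathcal U\}.\tag{12}$$

Consider the contribution of one subband and mode to the bound (11) on $d([K])$. It is $|S|$ if $\mathcal L=\emptyset$. Otherwise it is at most $1+|\{k\in S:k\prec i\}|$, for any fixed $i\in\mathcal L$.

With probability $2q$, choose the order uniformly. Otherwise, place user 1 last and order the others uniformly. For distinct $i,k\ne1$ we then have $\Pr(1\prec i)=q$ and $\Pr(k\prec i)=1/2$. The mean contribution is therefore at most:

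* $1$, if $S=\emptyset$;
* $1+q$, if $S=\{1\}$;
* $|S|$, if $1\in S$ and $|S|\ge2$;
* $|S|+(1-q|S|)^+$, if $S\neq\emptyset$ and $1\notin S$.

This proves the upper bound in (5).

For the lower bound, private streams alone give $\max(1,|S|)$ DoF in a slot of state $S$. This accounts for the first two terms of (5).

For $S\neq\emptyset$ and $i\notin S$, form a *block* of $|S|+1$ slots. It has one slot of state $S$ with listener $i$ and, for each $k\in S$, one slot of state $\{i\}$ with listener $k$. Use independent unit streams for $\{i\}$ and for all $\{k\}$ and $\{i,k\}$ with $k\in S$. By (12), each user has a separate slot for each of its streams $A$, and that slot contributes 1 whenever $A\notin\mathcal U$. So (3) holds. The block carries $2|S|+1$ DoF, a gain of one over private streams. For $|S|=1$ it is the $S_3^{3/2}$ scheme of [2].

Suppose $\lambda_{\{1\}}\le\sum_{k\ne1}\lambda_{\{k\}}$. Lay the singleton states around a circle as arcs of lengths $\lambda_{\{k\}}$, and pair antipodal points. Paired states differ, so they form blocks. The gain is $\frac12\sum_k\lambda_{\{k\}}$, which is the bracket in (5) at $q=1/2$.

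Otherwise, form blocks with $i=1$, using the nonempty states $S\not\ni1$ in order of increasing size. If all these states are used up, the gain is the bracket at $q=0$. If not, state $\{1\}$ runs out at some size $s\ge2$. The gain is then
$$\sum_{|S|<s}\lambda_S+\frac1s\Big(\lambda_{\{1\}}-\sum_{|S|<s}|S|\lambda_S\Big),$$
with sums over nonempty $S\not\ni1$. This is the bracket at $q=1/s$.

*Part (b).* The $k$th term of (11) is the mean length of the set of $u\in(\tau_k-a_k,1]$ for which $k$ comes first in $A(k,u)$. Averaging over a uniform order gives the upper bound (6).

Conversely, let $p_j$ be uniform on the maximizers in (6). By symmetry, the mean length of $\{u\in(\tau_k-a_k,1]:A(k,u)=A\}$ is the same for all $k\in A$. Call it $r_A$. By (2), these independent streams satisfy (3) with equality. Assigning each stream to one of its users gives the sum DoF $\sum_Ar_A=\sum_k\sum_{A\ni k}r_A/|A|$, which equals (6). ∎

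**Remark 1 [Relation to earlier bounds].** Let $g_k=\min_{i\le k}\tau_i$ and $g_0=1$. For the natural order, the $k$th expression inside $\mathbb E_p$ in (11) is at most $a_k+g_{k-1}-g_k$, and also at most $g_{k-1}$. Using the second bound for the last user gives $d([s])\le1+\sum_{k<s}\mathbb E_p\,a_k$. Over all orders, these are the inequalities of [6], and for $K=2$ those of [1].

### C. Channel decomposition: proof of Corollary 1

Given a mode $\tau$ of an original subband, use the listeners $\{i:\tau_i<u\}$ in the new subband $u$. By (2) and (12), this subband contributes 1 for $(k,\mathcal U)$ exactly when $u\le\theta_k(\tau,\mathcal U)$ and $u\notin(a_k,\tau_k]$. The fraction of such $u$ is at least $c_k(\tau,\mathcal U)$. So any $f$ feasible for $\mathcal D$ is feasible for $\mathcal D_{PN}$.

For qualities $(1,\frac12,\frac12)$ we have $\tau_1=1$. The sum over $k$ in (6) takes the following values.

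| $(\tau_2,\tau_3)$ | Value |
|---|---|
| $(\frac12,\frac12)$ | $\frac23+\frac34+\frac34=\frac{13}6$ |
| $(\frac12,1)$ or $(1,\frac12)$ | $\frac34+1+\frac14=2$ |
| $(1,1)$ | $1+\frac12+\frac12=2$ |

The decomposed pattern has $\lambda_{\{1,2,3\}}=1/2$ and $\lambda_{\{k\}}=1/6$. For it, (5) gives $9/4$. ∎

**Remark 2 [Why the decomposition fails].** In the decomposed channel, listeners can be chosen separately at each level. In the original channel, each user has a single threshold per slot. Ignoring interference at one level costs it the levels below.

## V. Achievability of Theorem 1

### A. Preparation and binning

Let $(p,f,\mathbf d)$ satisfy (3) and (4), and fix a small $\eta>0$. The mode with $\tau_k=a_k$ and $\tau_i=1$ for $i\ne k$ has $c_k(\tau,\mathcal U)=1$ for every proper $\mathcal U$. Let $p'$ mix $p$, with weight $1-\eta$, and these $K$ modes, with weight $\eta/K$ each.

Put $d'_k=((1-\eta)d_k-\eta)^+$, and call user $k$ *active* if $d'_k>0$. Approximating $(1-\eta)f$ gives finite-valued variables $(Z_A)$, with a rational joint law, such that
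$$H(Z_{\mathcal A_k}|Z_{\mathcal U})<\mathbb E_{p'}c_k(\tau,\mathcal U),\qquad d'(S)<H(Z_{\mathcal A_S})\tag{13}$$
for all proper $\mathcal U$ and all nonempty sets $S$ of active users. It suffices to achieve $\mathbf d'$.

Let $\mathcal Z$ be the set of sequences $z=(z_A)$ of length $\nu=N\log P+O(1)$ whose joint type is this law. Write $v_k=z_{\mathcal A_k}$. For each $k$, assign every possible $v_k$ independently and uniformly to one of $\lceil2^{\nu d'_k}\rceil$ bins. The encoder looks for $z\in\mathcal Z$ with $v_k$ in bin $W_k$ for all $k$. If there is none, it uses a fixed element of $\mathcal Z$.

Let $J$ be the number of suitable $z$. Two independent uniform elements of $\mathcal Z$ agree on $\mathcal A_S$ with probability $2^{-\nu H(Z_{\mathcal A_S})+O(\log\nu)}$. Group pairs by the set $S$ of active users for which they have the same $v_k$. This gives
$$\frac{\operatorname{Var}J}{(\mathbb EJ)^2}\le\sum_{S\ne\emptyset}2^{\nu(d'(S)-H(Z_{\mathcal A_S}))+O(\log\nu)}\to0.$$
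So the encoder succeeds with probability tending to 1. It remains to convey $v_k$ to user $k$, for any fixed $z\in\mathcal Z$.

### B. Transmission

Use mode $\tau$ in $np'_j(\tau)+O(1)$ slots of subband $j$. In a slot $t$ with mode $\tau$, form
$$s_k(t)=\sum_uP^{u/2}\,G_{k,t,u}\big((z_B)_{B\supseteq A(k,u)}\big).$$
The sum is over the distinct values $u\in\{\tau_1,\dots,\tau_K,1\}$ with $u>\tau_k-a_k$. We call its terms the *layers* $(k,u)$. The code symbols $G_{k,t,u}(\cdot)$ are $\mathcal{CN}(0,1)$, independent for distinct indices or arguments, and independent of the bins.

Transmit $\mathbf x(t)=\gamma\hat{\mathbf H}(t)^\dagger(s_1(t),\dots,s_K(t))^T$, where $\dagger$ is the pseudo-inverse and $\gamma=1/(C_0(K+1))$. The mean power is at most $PK/(K+1)$. If $\mathbf q_i$ is the $i$th column of the pseudo-inverse, user $k$ receives
$$y_k=\gamma s_k+\gamma P^{-a_k/2}\sum_i\tilde{\mathbf h}_k^H\mathbf q_i\,s_i+\epsilon_k.$$

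### C. Decoding

A candidate for $v_k$ specifies every layer $(i,u)$ with $k\in A(i,u)$. User $k$ subtracts these layers and divides by $P^{(\tau_k-a_k)/2}$. Call the result $w_t$.

Every remaining layer has $i\ne k$ and $u\le\tau_k$. Hence the true candidate satisfies $\mathbb E|w_t|^2\le C_1$ for a constant $C_1$. The decoder looks for the unique candidate, among the projections of $\mathcal Z$, with $\sum_t|w_t|^2\le2C_1N$. By the law of large numbers, the true candidate passes with probability tending to 1.

For a false candidate $(z'_A)_{A\ni k}$, the family
$$\mathcal U=\{A\in\mathcal A_k:z'_B=z_B\text{ for all }B\supseteq A\}$$
is a proper up-set. By the bound on conditional type classes, at most $2^{\nu H(Z_{\mathcal A_k}|Z_{\mathcal U})}$ candidates have a given $\mathcal U$.

Consider a slot with $c=c_k(\tau,\mathcal U)>0$, and put $\theta=\theta_k(\tau,\mathcal U)$. Then $(k,\theta)$ is a layer, and $A(k,\theta)\notin\mathcal U$ by (2). So the candidate's symbol for this layer is independent of the received signal and of the other subtracted symbols. It enters $w_t$ with a coefficient of modulus $\gamma P^{c/2}|g|$, where $g=1+P^{-a_k/2}\tilde{\mathbf h}_k^H\mathbf q_k$.

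By (1), the density of $g$ is at most $4C_0$ on $\{|g|\le1/2\}$. Therefore
$$\mathbb E\,e^{-|w_t|^2}\le\mathbb E\,\frac1{1+\gamma^2P^c|g|^2}\le CP^{-c}\log P.$$
The final bound also holds when $c=0$. The slots are independent, so by Markov's inequality the false candidate passes with probability at most
$$(C\log P)^N\,P^{-N\mathbb E_{p'}c_k(\tau,\mathcal U)+O(1)}.$$

By (13), for every sufficiently large $P$ the union bound over false candidates vanishes as $n\to\infty$. The random code meets the power constraint with probability at least $1/(K+1)$. Hence some sequence of codes meets it and has vanishing error. Letting $\eta\to0$ completes the proof. ∎

**Remark 3 [Rayleigh fading].** Condition (A1) can be replaced by the assumption that $\hat{\mathbf H}(t)$ has rank $K$ almost surely and a finite second moment. Choose $C_0$ so that (A1) fails with probability at most $\eta$ in each subband. For achievability, discard the slots where it fails. For the converse, set the input to zero in those slots. This raises $H(W_k|Y_k,\hat{\mathcal H},\tilde{\mathcal H})$ by at most $\eta N\log P+O(N)$, so Lemma 3 holds with $\delta=\eta\log P+O(\log\log P)$. Then let $\eta\to0$.

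## VI. Undecidability for General $K$

We use the following published results.

* If $f$ is almost entropic, so is $f(\cdot|\mathcal Y)$ [11, Lemma 1].
* If $f$ is almost entropic, $\mathcal X$ is a set of elements and $c\ge0$, then $f$ has an almost entropic extension by an element $e$ with
$$f(\mathcal Y\cup\{e\})=\min\{f(\mathcal Y)+c,\ f(\mathcal Y\cup\mathcal X)\}$$
for all sets $\mathcal Y$ of old elements ([10, Theorem 2]; see [11, Section 2]). We call $e$ a *hash of $\mathcal X$ of size $c$*.
* No algorithm decides whether a given integer-valued set function, on a ground set of arbitrary finite size, is almost entropic (Yashfe [12]).

We call $f(\mathcal X)$ the *rank* of $\mathcal X$, and say that $\mathcal Y$ *determines* $\mathcal X$ if $f(\mathcal X|\mathcal Y)=0$. A hash of $\mathcal X$ is determined by $\mathcal X$ and has rank at most its size.

Suppose we successively adjoin hashes $e$, of sizes $c_e$, of sets $\mathcal X_e$ of original elements. Induction on the number of hashes gives, for any set $J$ of them and any set $\mathcal Y$ of original elements,
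$$f(\mathcal Y\cup J)=\min_{J'\subseteq J}\Big[f\Big(\mathcal Y\cup\bigcup_{e\in J'}\mathcal X_e\Big)+\sum_{e\in J\setminus J'}c_e\Big].\tag{14}$$

**Definition 3.** A *network* on nodes $1,\dots,K$ has, for each $i<k$, an edge $E_{ik}$ of integer capacity $w_{ik}\ge0$ and a message $D_{ik}$ from $i$ to $k$ of integer rate $r_{ik}\ge0$. It is *solvable* if some almost entropic function on the edges and messages satisfies these conditions:

* $f(E_{ik})\le w_{ik}$ and $f(D_{ik})\le r_{ik}$, and the messages have joint rank $\sum r_{ik}$;
* for each $k$, the elements $(E_{ik})_{i<k}$ and $(D_{kl})_{l>k}$ together determine $(E_{kl})_{l>k}$ and $(D_{ik})_{i<k}$.

**Lemma 4.** From a monotone, submodular, integer-valued $\rho$ with $\rho(\emptyset)=0$, one can compute a network that is solvable if and only if $\rho$ is almost entropic.

The construction adapts ideas of Chan and Grant [19] and Dougherty and Zeger [20]. It is given in the Appendix.

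**Lemma 5.** From a network one can compute a $\{0,1\}$ CSIT pattern and a rational $\mathbf d$ such that $\mathbf d\in\mathcal D$ if and only if the network is solvable.

*Proof.* Let $c\ge1$ be an integer bounding all capacities and rates. For each $i$, form a group of $L_i=(K+1-i)c$ subbands with these qualities:

* every user $l<i$ has quality 1;
* user $i$ has quality 0;
* each user $k>i$ has quality 1 in exactly $L_k-r_{ik}+w_{ik}$ of the subbands. This number lies in $[0,L_i]$.

Put $L=\sum_iL_i$ and $d_k=(L_k+\dots+L_K)/L$. Throughout the proof we multiply (3) and (4) by $L$ and absorb this factor into $f$.

*Suppose the network is solvable.* Make $i$ the only listener in group $i$. Adjoin independent elements $U_k$ of rank $L_k$ and $F_{ik}$ of rank $L_k-r_{ik}$. Let stream $\{k\}$ be $U_k$, let stream $\{i,k\}$ be $(E_{ik},D_{ik},F_{ik})$, and let all other streams be trivial.

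The streams of user $k$ are determined by $U_k$, the pairs $(E_{ik},F_{ik})$ for $i<k$, and the pairs $(D_{kl},F_{kl})$ for $l>k$. Hence, for proper $\mathcal U$,
$$f(\mathcal A_k|\mathcal U)\le L_k+\sum_{i<k:\ \{i,k\}\notin\mathcal U}(L_k-r_{ik}+w_{ik})+\sum_{l>k:\ \{k,l\}\notin\mathcal U}L_l.$$
By (12), this is (3). The collections $(U_k,(D_{kl},F_{kl})_{l>k})$ are independent across $k$ and have ranks $Ld_k$. This gives (4).

*Suppose $(p,f)$ satisfies (3) and (4).* We first show, by induction on $k$, that user $k$ listens with probability 1 in every subband of group $k$. Assume this for all smaller indices, and use (11) with the natural order and $S=[k]$. For $i\le k$, the groups before $i$ contribute nothing to the $i$th term, so that term is at most $d_i$. Thus each of these terms equals $d_i$. In particular, every subband of group $k$ contributes 1 to the $k$th term, which forces $\tau_k=0$. Other users may listen as well.

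Now adjoin the following hashes.

* For each subband $j$ and mode $\tau$ with $p_j(\tau)>0$ and listener set $\mathcal L$, a hash $U_{j,\tau}$ of $\{A:A\supseteq\mathcal L\}$ of size $p_j(\tau)$.
* For each $i<k$, three hashes $E_{ik},D_{ik},F_{ik}$ of $\{A:A\supseteq\{i,k\}\}$, of sizes $w_{ik}$, $r_{ik}$ and $L_k-r_{ik}$.

Let $J_k$ consist of the $U_{j,\tau}$ for which $k$ listens, the $E_{ik},F_{ik}$ with $i<k$, and the $D_{kl},F_{kl}$ with $l>k$. For $J'\subseteq J_k$, the union $\mathcal U=\bigcup_{e\in J'}\mathcal X_e$ is an up-set in $\mathcal A_k$. By (12), the right side of (3) has only two kinds of contributions.

* A pair $(j,\tau)$ in which $k$ listens contributes at most $p_j(\tau)$. It contributes nothing if $U_{j,\tau}\in J'$.
* The subbands of a group $i\ne k$ in which $k$ has quality 1 contribute at most their number. This is the total size of the two hashes in $J_k$ attached to $\{i,k\}$. They contribute nothing if either hash is in $J'$, because $i$ listens there.

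Thus $f(\mathcal A_k|\mathcal U)\le\sum_{e\in J_k\setminus J'}c_e$. By (14), $f(J_k)\ge f(\mathcal A_k)$. Since $\mathcal A_k$ determines $J_k$, it follows that $J_k$ determines $\mathcal A_k$. Hence $J_k$ determines every hash attached to a pair containing $k$.

Let $\Pi$ be the set of all hashes $U$ and $F$. The function $f(\cdot|\Pi)$ satisfies the individual rank bounds and the determination conditions of Definition 3. Moreover,
$$f(\Pi)\le L+\sum_{i<k}(L_k-r_{ik})=L\,d([K])-\sum_{i<k}r_{ik}.$$
By induction on $k$, the set $\Pi$ and the messages determine every $J_k$, and hence all of $\mathcal A$. By (4), the messages have joint rank at least $f(\mathcal A)-f(\Pi)\ge\sum r_{ik}$ given $\Pi$. So $f(\cdot|\Pi)$ solves the network. ∎

*Proof of Theorem 4.* The hypotheses of Lemma 4 can be checked, and every integer-valued almost entropic function satisfies them. By Lemmas 4 and 5, an algorithm for membership in $\mathcal D$ would decide whether an integer-valued function is almost entropic. This contradicts [12]. ∎

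**Remark 4 [Correlated streams are needed].** Restricting Theorem 1 to independent streams gives a linear program. So does relaxing $f$ to an arbitrary monotone submodular function. By Theorem 4, the first is strictly suboptimal for some pattern, and the second is a strictly loose outer bound for some pattern.

## VII. Conclusion

We have characterized the DoF region of the $K$-user, $L$-subband MISO BC for arbitrary CSIT qualities. Zero-forcing, superposition of correlated streams and one decoding threshold per user and slot are optimal. The three-user region is a linear program, and the sum DoF is explicit for all $P/N$ patterns and all symmetric patterns.

For $K\ge4$, our description of the full region involves the almost entropic cone. Theorem 4 rules out a computable linear program valid for all $K$, but not one for a particular small $K$. We do not know the least $K$ for which independent streams fail. The case $M<K$ is not covered.

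## Appendix: Proof of Lemma 4

Notation here is local. Let $\rho$ have ground set $[n]$, and write $\rho_e=\rho(\{e\})$. The network is built as follows.

* For each $e$, node $\alpha_e$ originates a message $S_e$ of rate $\rho_e$. Every edge leaving $\alpha_e$ has capacity $\rho_e$.
* Node $\beta$ originates a message $G$ of rate $\rho([n])$ and receives an edge from every $\alpha_e$.
* An edge $B$ joins $\beta$ to a node $\beta'$. This edge and all edges leaving $\beta'$ have capacity $\sum_e\rho_e$.
* The destination of $G$ receives edges from $\beta'$ and from every $\alpha_e$.
* For each *test* $(e,A)$, where $A\subseteq[n]\setminus\{e\}$, there are five nodes: an origin, an adder, a relay, a remover and a checker. The origin has a message $T$ of rate $\rho_e$ for the checker, called its *pad*.
* Within a test, edges of capacity $\rho_e$ go from the origin to the adder and the remover, from the adder to the relay, and from the relay to the remover and the checker. Call the adder-to-relay edge $Q$.
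* The checker also receives an edge from $\beta'$, an edge from each $\alpha_i$ with $i\in A$, and an edge $J$ from $\beta$ of capacity $\rho(A\cup\{e\})-\rho(A)$.
* For each $e$, the tests $(e,A)$ are put in series by *chain edges* of capacity $\rho_e$. These go from $\alpha_e$ to the first adder, from each remover to the next adder, and from the last remover to the destination of $S_e$.

The graph is acyclic, and each message has a path to its destination. A topological order puts the network in the form of Definition 3, with all other capacities and rates zero.

*Suppose $f$ solves the network.* Fix a test. Let $Y=(B,S_A,J)$, and let $\Pi$ be the set of all other pads. At the checker, $(Q,Y)$ determines $T$. Along the rest of the chain, $(Q,T,\Pi)$ determines $S_e$. Hence
$$f(S_e,T|Y,\Pi)\le f(Q)\le\rho_e.$$
The pads are independent of each other and of $(S_{[n]},G)$, which determines $Y$. So the left side equals $f(S_e|Y)+\rho_e$. Therefore $f(S_e|Y)=0$, and
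$$f(S_e|B,S_A)\le f(J)\le\rho(A\cup\{e\})-\rho(A).$$
Since $(S_{[n]},B)$ determines $G$, we also have
$$f(S_{[n]}|B)\ge\sum_e\rho_e+\rho([n])-f(B)\ge\rho([n]).$$
Along any maximal chain of subsets, the increments of $A\mapsto f(S_A|B)$ are at most those of $\rho$, and their sum is at least $\rho([n])$. All increments are therefore equal. Thus $\rho(A)=f(S_A|B)$ for every $A$, and $\rho$ is almost entropic.

*Suppose $\rho$ is almost entropic.* Take elements $G_1,\dots,G_n$ with rank function $\rho$, and put $G=(G_e)_e$. Adjoin independent messages $S_e$ and pads of the required ranks.

By the defining formula for hashes, a hash of size $\rho_e$ of two independent elements of rank $\rho_e$ determines either one given the other. Let $B_e$ be such a hash of $(S_e,G_e)$, and put $B=(B_e)_e$. In test $(e,A)$, let $Q$ be such a hash of $(S_e,T)$. Let $J$ be a hash of $G_e$ of size $\rho(A\cup\{e\})-\rho(A)$, so that $(J,G_A)$ determines $G_e$.

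Chain edges carry $S_e$. Edges leaving $\alpha_e$, $\beta'$, an origin or a relay carry $S_e$, $B$, $T$ or $Q$, respectively. Each remover recovers $S_e$ from $(Q,T)$. Each checker recovers $G_A$, then $G_e$, then $S_e$, then $T$. The destination of $G$ recovers it from $(S_{[n]},B)$. So the network is solvable. ∎
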